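\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\OO{{\mathcal O}}
\def\eps{{\varepsilon}}
\newcommand{\KK}{\widetilde K}
\newcommand{\APS}{AP_{pcb}^{Schur}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{Approximation properties for $p$-adic symplectic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a non-Archimedean local field. Liao showed that $Sp_4(F)$ and its lattices fail the property $\APS$ of Lafforgue and de~la~Salle for $p\in[1,4/3)\cup(4,\infty]$. We give a short proof of this theorem. It uses functions invariant under conjugation by a compact group in place of bi-invariant functions. No Cartan decomposition is needed, and the same matrices work in every characteristic. The argument consists of one Fourier estimate and three identities between $2\times2$ matrices.
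\end{abstract}

\section{Introduction}

Approximation properties ask whether the identity of a space is a limit of finite rank maps $T_\iota$. For an operator space $X$, the operator space approximation property (OAP) requires that $\mathrm{id}\otimes T_\iota$ converge pointwise to the identity of $\mathcal K(\ell^2)\otimes_{min}X$. The completely bounded approximation property (CBAP) is stronger: it requires pointwise convergence on $X$ together with $\sup_\iota\|T_\iota\|_{cb}<\infty$.

To study these properties for the non-commutative $L^p$ space $L^p(L\Gamma)$ of a discrete group $\Gamma$, Lafforgue and de~la~Salle \cite{LdlS} introduced the property $\APS$ of a locally compact group (see Section~2). They showed that it fails for $SL_3$ over a local field when $p\notin[4/3,4]$. Lai and Liu \cite{LL} have recently shown that this range is sharp. For $Sp_4(\R)$, failure was proved for $p>12$ in \cite{dL} and for $p>10$ in \cite{dLdlS15}. The subject of this note is the following theorem of Liao \cite[Theorem~1.1]{Liao15}.

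\begin{thm}[Liao]\label{main}
Let $p\in[1,4/3)\cup(4,\infty]$, and let $F$ be a non-Archimedean local field, with no restriction on the characteristic. Then $\APS$ fails for $Sp_4(F)$ and for every lattice in $Sp_4(F)$.
\end{thm}

\begin{cor}[Liao]\label{oap}
A lattice $\Gamma$ in $Sp_4(F)$ fails the approximation property (AP) of Haagerup and Kraus. For $p\in(1,4/3)\cup(4,\infty)$, the space $L^p(L\Gamma)$ fails both the OAP and the CBAP.
\end{cor}

The proof in \cite{Liao15} compares the values of an $Sp_4(\OO)$-bi-invariant function on neighbouring double cosets, where $\OO$ is the ring of integers of $F$. It uses two cases of \cite[Lemma~4.9]{LdlS} and four constructions of matrices. Two of the constructions depend on whether $F$ has characteristic $2$, and two depend on a parity in the Weyl chamber. The double cosets of their products are determined by computations from \cite{Liao13,Liao14}.

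Here we follow a function $f$, invariant under conjugation by $GSp_4(\OO)$, on the matrices
$$u(z,c)=\begin{pmatrix}1&0&c&z\\0&1&0&c\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad z,c\in F.$$
They lie both in the abelian group of symmetric $2\times2$ matrices and in a Heisenberg group. If $f$ is a Schur multiplier on $S^p$ with $p>4$, these two groups give respectively
$$f(u(z,c))\approx f(u(z,0))\ \text{ if }|c|\ll|z|,\qquad
f(u(z,c))\approx f(u(0,c))\ \text{ if }|z|\ll|c|^2.$$
The two ranges overlap at infinity, and this forces $f$ to decay at a uniform rate along $u(z,0)$.

The simplification comes from using the symbol $\varphi\big(\frac{b+y}{ax}\big)$ in place of the usual $\varphi(y-ax-b)$. In both subgroups the denominator $ax$ is produced by conjugating with a diagonal matrix. In the earlier treatment of the abelian subgroup, $ax$ came from the cross term of $(a+x)^2$, which vanishes in characteristic $2$.

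\medskip
{\bf Remark.} The general plan of alternating between two local estimates is due to Lafforgue \cite{Laf08}. The use of these two subgroups of $Sp_4$ comes from \cite{Laf16,Liao13,Liao14}, and Propositions~\ref{est1} and \ref{est2} are the counterparts of the two estimates in \cite[Section~3]{Liao15}. Lemma~\ref{key} is a multiplicative variant of \cite[Lemma~4.9]{LdlS}, and its proof, given in full, adapts their Fourier computation. Root subgroups have also replaced double cosets in work on Banach space rigidity \cite{Opp,dLdlS23}. Liao's paper contains further results that we neither use nor reprove: decay of bi-invariant multipliers in all directions, and two theorems on radial multipliers of a particular lattice.

\medskip
Section~2 gives the definitions and reduces Theorem~\ref{main} to a decay estimate, Theorem~\ref{decay}. Section~3 proves that estimate. The only result quoted in the proof of Theorem~\ref{main} is the general transfer of $\APS$ between a group and its lattices.

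\section{Multipliers on Schatten classes}

For $p\in[1,\infty]$, let $S^p(H)$ be the Schatten class of a Hilbert space $H$, with norm $\|\cdot\|_p$. Thus $\|\cdot\|_\infty$ is the operator norm. A continuous function $f$ on a locally compact group $G$ defines the Schur multiplier $m_f$, which multiplies the kernel of an operator on $L^2G$ by $f(x^{-1}y)$. We write $\|m_f\|_{cbMS^p(L^2G)}$ for its completely bounded norm on $S^p(L^2G)$. This is at least its ordinary norm.

\begin{defi}[\cite{LdlS}]
The group $G$ has $\APS$ if some net $(f_\iota)$ in the Fourier algebra $A(G)\subset C_0(G)$ tends to $1$ uniformly on compact sets and satisfies $\sup_\iota\|m_{f_\iota}\|_{cbMS^p(L^2G)}<\infty$.
\end{defi}

Let $\pi$ be a uniformizer of $F$ and $q=|\pi|^{-1}$ the cardinality of the residue field. Put
$$W=\mat0110,\qquad J=\mat0W{-W}0.$$
From now on,
$$G=Sp_4(F)=\{g\in GL_4(F):g^tJg=J\},$$
$$\KK=GSp_4(\OO)=\{\gamma\in GL_4(\OO):\gamma^tJ\gamma\in\OO^\times J\}.$$
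The group $\KK$ is compact and normalizes $G$. We call $f\in C(G)$ \emph{invariant} if $f(\gamma g\gamma^{-1})=f(g)$ for all $\gamma\in\KK$ and $g\in G$. For any $f\in C(G)$, the Haar average $f^\natural(g)=\int_{\KK}f(\gamma g\gamma^{-1})\,d\gamma$ is invariant.

We only need finite matrices. Let $N_p(f)\in[0,\infty]$ be the least constant such that
$$\big\|\big(f(g_ig'_j)T_{ij}\big)_{i,j\in I}\big\|_p\leq N_p(f)\,\|T\|_p$$
for all finite sets $I$, all families $(g_i),(g'_j)$ in $G$ and all complex matrices $T=(T_{ij})_{i,j\in I}$. The following facts are standard (compare \cite[Theorem~1.19]{LdlS}).

\begin{prop}\label{basic}
Let $f\in C(G)$ and $1/p+1/p'=1$. Then
$$N_p(f^\natural)\leq N_p(f)=N_{p'}(f)\leq\|m_f\|_{cbMS^p(L^2G)}.$$
\end{prop}
{\bf Proof of Proposition~\ref{basic}:}
Automorphisms of $G$ preserve $N_p$, so the first inequality follows by averaging. The equality holds because a Schur multiplier is its own transpose for the pairing $\sum_{i,j}T_{ij}T'_{ij}$ between $S^p$ and $S^{p'}$.

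For the last inequality, choose disjoint nonempty compact open sets $U_i$ close to $g_i^{-1}$, and likewise $V_j$ close to $g'_j$. This is possible even if points are repeated, as $G$ has no isolated point. Let $P,Q:\ell^2I\to L^2G$ be the isometries given by their normalized indicator functions. The $(i,j)$ entry of $P^*m_f(PTQ^*)Q$ is $T_{ij}$ times the mean of $f(x^{-1}y)$ over $U_i\times V_j$. These means tend to $f(g_ig'_j)$ as the sets approach the points.
\qed

Theorem~\ref{main} follows from this quantitative statement.

\begin{thm}\label{decay}
Let $p\in(4,\infty]$ and $\eps=\frac12-\frac2p>0$. There are constants $C,R$, depending only on $F$ and $p$, such that every invariant $f\in C_0(G)$ satisfies
$$|f(u(z,0))|\leq C\,|z|^{-\eps/3}N_p(f)\qquad\text{for }|z|\geq R.$$
\end{thm}

{\bf Proof of Theorem~\ref{main} by Theorem~\ref{decay}:}
Suppose that a net $(f_\iota)$ shows that $G$ has $\APS$. Since $\KK$ is compact, the invariant functions $f_\iota^\natural$ lie in $C_0(G)$ and tend to $1$ pointwise. By Proposition~\ref{basic}, $N_p(f^\natural_\iota)=N_{p'}(f^\natural_\iota)\leq D$ for some constant $D$. One of $p,p'$ exceeds $4$. For that exponent, Theorem~\ref{decay} gives in the limit $1\leq CD|z|^{-\eps/3}$ for all large $z$, which is absurd.

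Finally, for every $p\in[1,\infty]$, a lattice in a second countable locally compact group has $\APS$ if and only if the group does \cite[Theorem~2.5]{LdlS}.
\qed

{\bf Proof of Corollary~\ref{oap}:}
Let $\Gamma$ be a discrete group and $1<p<\infty$. If $\Gamma$ has the AP, or if $L^p(L\Gamma)$ has the OAP, then $\Gamma$ has $\APS$ \cite[Corollaries~3.12 and 3.13]{LdlS}. Now apply Theorem~\ref{main}.
\qed

\section{Proof of Theorem~\ref{decay}}

Fix $p\in(4,\infty]$ and an invariant $f\in C_0(G)$ with $N=N_p(f)<\infty$. Put $C_0=4/(q^\eps-1)$.

\begin{prop}\label{est1}
There is $\delta>0$, depending only on $F$, such that for $|c|<\delta|z|$,
$$|f(u(z,c))-f(u(z,0))|\leq C_0N\,|c/z|^\eps.$$
\end{prop}

\begin{prop}\label{est2}
For $|z|<|c|^2$,
$$|f(u(z,c))-f(u(0,c))|\leq C_0N\,|z/c^2|^\eps.$$
\end{prop}

{\bf Proof of Theorem~\ref{decay} by Propositions~\ref{est1} and \ref{est2}:}
Given $z\neq0$, choose $c$ with $q^{-1}|z|^{2/3}<|c|\leq|z|^{2/3}$. For both $z'=z$ and $z'=z/\pi$, the numbers $|c/z'|$ and $|z'/c^2|$ are at most $q^3|z|^{-1/3}$. So if $|z|\geq R$, with $R$ depending only on $F$, both propositions apply to $(z',c)$ and give
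$$|f(u(z',0))-f(u(0,c))|\leq2C_0N\,q^{3\eps}|z|^{-\eps/3}.$$
Hence
$$|f(u(z,0))-f(u(z/\pi,0))|\leq4C_0N\,q^{3\eps}|z|^{-\eps/3}.$$
Sum this over $z,z/\pi,z/\pi^2,\dots$. The right-hand sides form a geometric series, and $f(u(z/\pi^j,0))\to0$ because $f\in C_0(G)$.
\qed

Both propositions come from one lemma.

\begin{lem}\label{key}
Let $\varphi:\OO\to\C$ be continuous. Suppose that two maps $\alpha,\beta:\OO^\times\times\OO\to G$ satisfy
$$f\big(\alpha(a,b)\beta(x,y)\big)=\varphi\Big(\frac{b+y}{ax}\Big)\qquad(a,x\in\OO^\times,\ b,y\in\OO).$$
Then $|\varphi(s)-\varphi(1)|\leq C_0N\,|s-1|^\eps$ for all $s\in\OO^\times$.
\end{lem}
{\bf Proof of Lemma~\ref{key}:}
Fix $n\geq1$ and a set $B\subset\OO$ of representatives modulo $\pi^n$. Put $B^\times=B\cap\OO^\times$ and $X=B^\times\times B$, so that $\#B^\times\geq q^n/2$. For $s\in\OO^\times$, let $T_s$ be the matrix indexed by $X$ whose $((a,b),(x,y))$ entry is $1$ if $b+y\equiv sax\pmod{\pi^n}$ and $0$ otherwise. Each row contains exactly $\#B^\times$ ones.

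We first bound $\|T_s-T_1\|_p$. The entries of $T_s$ are
$$q^{-n}\sum_\chi\chi(sax)\,\overline{\chi(b)}\,\overline{\chi(y)},$$
where $\chi$ runs over the additive characters of $\OO/\pi^n\OO$. The vectors $q^{-n/2}\overline\chi$ form an orthonormal basis of $\ell^2B$. So, after multiplication on both sides by unitaries independent of $s$, the matrix $T_s$ becomes
$$\bigoplus_\chi M_{s,\chi},\qquad M_{s,\chi}=\big(\chi(sax)\big)_{a,x\in B^\times}.$$

Call the least $\ell\geq0$ such that $\chi$ is trivial on $\pi^\ell\OO$ the \emph{level} of $\chi$. Since $s$ is a unit, $M_{s,\chi}$ is a submatrix of $M=(\chi(ax))_{a,x\in B}$, up to the order of the rows. The $(a,a')$ entry of $MM^*$ is $q^n$ if $a\equiv a'\pmod{\pi^\ell}$ and $0$ otherwise. Thus $MM^*$ consists of $q^\ell$ constant diagonal blocks of size $q^{n-\ell}$, and $M$ has rank $q^\ell$ and operator norm $q^{n-\ell/2}$. There are at most $q^\ell$ characters of level $\ell$. The direct sum of the $M_{s,\chi}$ of level $\ell$ therefore has rank at most $q^{2\ell}$, and $S^p$ norm at most
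$$q^{2\ell/p}\,q^{n-\ell/2}=q^{n-\ell\eps}.$$
If $|s-1|=q^{-m}$, then $M_{s,\chi}=M_{1,\chi}$ at all levels $\ell\leq m$. Hence
\begin{equation}\label{norm}
\|T_s-T_1\|_p\leq2\sum_{\ell>m}q^{n-\ell\eps}=\frac{2q^n|s-1|^\eps}{q^\eps-1}\leq C_0\,|s-1|^\eps\,\#B^\times.
\end{equation}

Now multiply $T_s-T_1$ entrywise by $f(\alpha(a,b)\beta(x,y))$. The resulting matrix has $S^p$ norm, and hence operator norm, at most $N\|T_s-T_1\|_p$. The sum of its entries therefore has modulus at most $\#X\cdot N\|T_s-T_1\|_p$. This sum equals $\#X\cdot\#B^\times\cdot(\varphi_n(s)-\varphi_n(1))$, where $\varphi_n(s)$ is the mean of $\varphi\big(\frac{b+y}{ax}\big)$ over the support of $T_s$. By \eqref{norm},
$$|\varphi_n(s)-\varphi_n(1)|\leq C_0N\,|s-1|^\eps.$$
On the support of $T_s$ we have $\frac{b+y}{ax}\in s+\pi^n\OO$. So $\varphi_n(s)\to\varphi(s)$ as $n\to\infty$, and likewise $\varphi_n(1)\to\varphi(1)$.
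\qed

{\bf Proof of Proposition~\ref{est1}:}
For a symmetric $2\times2$ matrix $S$ over $F$, put
$$h_1(S)=\mat I{SW}0I\in G.$$
Then $h_1(S)h_1(S')=h_1(S+S')$ and $u(z,c)=h_1\mat zcc0$. For $k\in GL_2(\OO)$, conjugation by $\mathrm{diag}(k,W(k^t)^{-1}W)\in\KK$ shows that
\begin{equation}\label{inv1}
f(h_1(kSk^t))=f(h_1(S)).
\end{equation}
Set
$$\alpha(a,b)=h_1\mat{za^2}{zb}{zb}0,\qquad\beta(x,y)=h_1\mat0{zy}{zy}{zx^2}.$$
With $s=\frac{b+y}{ax}$ we have
$$\mat{a^2}{b+y}{b+y}{x^2}=\mat a00x\mat1ss1\mat a00x.$$
By \eqref{inv1}, Lemma~\ref{key} applies to $\varphi(s)=f\left(h_1\mat z{zs}{zs}z\right)$.

Next, if $r,s\in\OO$ satisfy $s^2=1+r^2$, then
$$\mat10{r-s}1\mat1ss1\mat1{r-s}01=\mat1rr0,$$
so $\varphi(s)=f(u(z,zr))$ by \eqref{inv1}. In particular $\varphi(1)=f(u(z,0))$.

Take $r=c/z$. For $|r|<\delta$, the element $1+r^2$ is the square of a unit $s$. Indeed, if $2=0$ in $F$, take $\delta=1$ and $s=1+r$; otherwise take $\delta=|2|$ and use Hensel's lemma. Since $(s-1)(s+1)=r^2$, we may assume $|s-1|\leq|r|$, replacing $s$ by $-s$ if necessary. Lemma~\ref{key} now gives
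$$|f(u(z,c))-f(u(z,0))|=|\varphi(s)-\varphi(1)|\leq C_0N\,|c/z|^\eps.$$
\qed

{\bf Proof of Proposition~\ref{est2}:}
For a row vector $v=(v_1,v_2)\in F^2$ and $t\in F$, put
$$h_2(v,t)=\begin{pmatrix}1&v_1&v_2&t\\0&1&0&v_2\\0&0&1&-v_1\\0&0&0&1\end{pmatrix}\in G.$$
Then $h_2(v,t)h_2(v',t')=h_2(v+v',\,t+t'+v_1v_2'-v_2v_1')$ and $u(t,c)=h_2((0,c),t)$. For $k\in GL_2(\OO)$, the matrix $\gamma=\mathrm{diag}(1,k,\det k)$ lies in $\KK$, and $\gamma^{-1}h_2(v,t)\gamma=h_2(vk,t\det k)$. Therefore
\begin{equation}\label{inv2}
f(h_2(vk,t\det k))=f(h_2(v,t)).
\end{equation}
Set
$$\alpha(a,b)=h_2((ca,0),-c^2b),\qquad\beta(x,y)=h_2((0,cx),-c^2y).$$
With $s=\frac{b+y}{ax}$ and $k=\mat a0ax$ we have
$$\alpha(a,b)\beta(x,y)=h_2\big((ca,cx),\,c^2(ax-b-y)\big)=h_2\big((0,c)k,\,c^2(1-s)\det k\big).$$
By \eqref{inv2}, Lemma~\ref{key} applies to $\varphi(s)=f(u(c^2(1-s),c))$. Taking the unit $s=1-z/c^2$ gives
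$$|f(u(z,c))-f(u(0,c))|=|\varphi(s)-\varphi(1)|\leq C_0N\,|z/c^2|^\eps.$$
\qed

\end{document}
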